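\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\gp}{\underline{\textup{GP}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\LH}{\textup{LH}}
\newcommand{\Mod}{\textup{Mod}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\sHom}{\underline{\textup{Hom}}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\Tor}{\textup{Tor}}
\newcommand{\res}{{\downarrow}}
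\newcommand{\ind}{{\uparrow}}

\title[Stable module category]{A short construction of the stable module category for hierarchically defined groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kendall showed that, for groups in the hierarchy $\mathrm{LH}\mathfrak{G}$, the Gorenstein projective modules are the cofibrant objects of a monoidal abelian model structure, and that the resulting tensor-triangulated stable category is compactly generated for groups in $\mathrm{LH}\mathfrak{G}_{AC}$. We give a short and elementary proof. By prescribing the trivial objects, we first obtain a model structure, a tensor unit and compact generators for an arbitrary group. The hierarchy is then used just once, to show that a single module is projective.
\end{abstract}

\maketitle

\section{Introduction}

The stable module category of a finite group over a field is a compactly generated tensor-triangulated category, and one would like a category with these features for as many infinite groups as possible. Kendall \cite{Ke} showed that the Gorenstein projective modules supply one for a class of groups containing Kropholler's class $\LH\mathfrak{F}$ \cite{Kr}.

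Our aim is to give a simpler proof of this result. Write $\fG$ for the class of groups of finite Gorenstein cohomological dimension over $k$, and $\fG_{AC}$ for the subclass of groups whose group algebra has finite global Gorenstein AC-projective dimension. The statement below is \cite[Theorem~1.1]{Ke}, without the assumption made there that $k$ is noetherian.

\begin{theorem}\label{main}
Suppose $k$ is a commutative ring of finite global dimension and $G$ is an $\LH\fG$ group. Then $\Mod(kG)$ carries a cofibrantly generated, hereditary, abelian model structure in which all modules are fibrant and the cofibrant modules are the Gorenstein projectives. This model structure is monoidal, and its homotopy category is a tensor-triangulated category equivalent to $\gp(kG)$. The homotopy category is compactly generated when $G$ is an $\LH\fG_{AC}$ group.
\end{theorem}

The proof in \cite{Ke} starts from the class $\GP$ of Gorenstein projectives and has to gain control of $\GP^{\perp}$. It makes separate inductions over the hierarchy for restriction, cogeneration by a set, detection of $\GP^{\perp}$ on subgroups, tensor products, and Gorenstein injectives. It also calls on set-theoretic results about cotorsion pairs \cite{CIS,Sa,SS} and on a theorem about compact objects in derivators \cite{SSV}. Emmanouil and Talelli \cite{ETmon} have since given another treatment, which reaches further classes of groups that we do not consider. They too start from $\GP$. They obtain completeness of the cotorsion pair from the theorems of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek on projectively coresolved Gorenstein flat modules \cite{SS}, and they carry total acyclicity, the unit axiom and compact generation through the hierarchy in turn, building on \cite{ETtot,ER}.

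We start instead from the trivial objects. Given a class $\fX \subseteq \fG$, let $\cW_{\fX}$ consist of the $kG$-modules which have finite projective dimension over every $\fX$-subgroup. One may equally well say finite injective dimension here. With both descriptions to hand, Baer's criterion provides a cogenerating set and the monoidal axioms follow from the tensor-hom adjunction. No hypothesis on $G$ is needed for this.

\begin{theorem}[See Theorems \ref{model}, \ref{monoidal} and \ref{compact}]\label{introgeneral}
Suppose $k$ is a commutative ring of finite global dimension, $G$ is any group and $\fX \subseteq \fG$. Then $\cW_{\fX}$ is the class of trivial objects of a monoidal abelian model structure on $\Mod(kG)$ with cofibrant objects ${}^{\perp}\cW_{\fX}$. The homotopy category is tensor-triangulated, and it is compactly generated if $\fX \subseteq \fG_{AC}$.
\end{theorem}

All that is left for the hierarchy to do is to identify the cofibrant objects, and this comes down to a criterion for ordinary projectivity.

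\begin{theorem}[See Theorem \ref{comparison}]
If moreover $G$ is an $\LH\fX$ group, then ${}^{\perp}\cW_{\fX} = \GP$.
\end{theorem}

Theorem~\ref{main} follows by taking $\fX = \fG$ and $\fX = \fG_{AC}$. Beyond textbook homological algebra, we use only the Eklof--Trlifaj theorem and the general theory of abelian and monoidal model categories, on which the earlier proofs also rest. Every property of Gorenstein projective modules that we need is derived from the definition.

Several of the ingredients have appeared before. The closest work is that of Dalezios and G\'omez \cite{DG}, who construct a monoidal model structure for any group, over any commutative ring, by testing triviality on the finite subgroups. They prove compact generation when the ring is regular, and they reduce the comparison with Benson's cofibrant modules to a projectivity criterion. Theorem~\ref{introgeneral} is a version of their construction for $\fG$-subgroups. The finite subgroups are not known to suffice for Theorem~\ref{main}, since it is open, as far as we are aware, whether they detect finite projective dimension over a $\fG$ group. Our use of Baer's criterion follows Hovey's treatment of Gorenstein rings \cite[Section~8]{Ho2}. The induction in Proposition~\ref{projectivity} is adapted from Benson's proof of \cite[Theorem~5.7]{Be} for $\LH\mathfrak{F}$ groups; see also Dembegioti and Talelli \cite{DT}. Finally, Lemma~\ref{aclemma} is in substance due to Gillespie \cite{GiAC}, and we include a direct proof.

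\section{Stable category}

Throughout, $k$ is a commutative ring of finite global dimension and $G$ is a group. Modules are left modules, and we identify right modules with left modules by means of $g \mapsto g^{-1}$. An unadorned $\otimes$ is taken over $k$ and carries the diagonal action.

We first state the general results that we quote. For a class of modules $\cS$, write $\cS^{\perp}$ and ${}^{\perp}\cS$ for its right and left orthogonals with respect to $\Ext^1$. A cotorsion pair is a pair $(\cC,\cW)$ with $\cC = {}^{\perp}\cW$ and $\cW = \cC^{\perp}$. It is hereditary if $\Ext^i(\cC,\cW) = 0$ for all $i > 0$, and cogenerated by a set if $\cW = \cS^{\perp}$ for a set $\cS$. It is complete if each module $M$ fits into exact sequences
\[0 \to W \to X \to M \to 0 \quad\textup{and}\quad 0 \to M \to W' \to X' \to 0\]
with $X,X' \in \cC$ and $W,W' \in \cW$. A class is thick if it is closed under summands and has the two-out-of-three property for short exact sequences.

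\begin{theorem}[{\cite[Theorem~10]{EkT}}]\label{ektr}
If $\cS$ is a set of modules, then $({}^{\perp}(\cS^{\perp}),\cS^{\perp})$ is a complete cotorsion pair.
\end{theorem}

We need Hovey's correspondence only when every object is fibrant. Let $\sHom_{kG}(M,N)$ be the group of homomorphisms modulo those factoring through a projective, and let $\underline{\cC}$ be the category with these morphisms and with objects the modules in $\cC$.

\begin{theorem}[{\cite[Theorem~2.2, Section~6]{Ho2}, \cite[Theorem~2.6]{GiHer}}]\label{hovey}
Let $(\cC,\cW)$ be a complete hereditary cotorsion pair in $\Mod(kG)$ such that $\cW$ is thick and $\cC \cap \cW$ is the class of projectives. Then $\Mod(kG)$ has a hereditary abelian model structure with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The cofibrations are the injections with cokernel in $\cC$, and the trivial ones are those with projective cokernel.
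\item The fibrations are the surjections, and the trivial ones are those with kernel in $\cW$.
\item The exact category $\cC$ is Frobenius, its projective-injective objects are the projective modules, and the homotopy category is equivalent to $\underline{\cC}$ as a triangulated category.
\end{enumerate}
If the cotorsion pair is cogenerated by a set, the model structure is cofibrantly generated.
\end{theorem}

Next come the modules and groups that appear in Theorem~\ref{main}. The AC notions are those of \cite{BGH}.

\begin{definition}
A module is of type $\textup{FP}_{\infty}$ if it has a resolution by finitely generated projectives. A module $L$ is level if $\Tor_1(F,L) = 0$ for all $F$ of type $\textup{FP}_{\infty}$. A module is Gorenstein projective (respectively Gorenstein AC-projective) if it is a kernel in an acyclic complex of projectives $P_*$ such that $\Hom(P_*,L)$ is acyclic for every projective (respectively level) module $L$. We write $\GP$ for the class of Gorenstein projectives and $\gp(kG)$ for its stable category.
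\end{definition}

\begin{definition}
A group $H$ lies in $\fG$ if, for some $d \geq 0$, every $kH$-module has a resolution of length at most $d$ by Gorenstein projectives. The least such $d$ is written $\textup{glGPD}(kH)$. Using Gorenstein AC-projectives instead defines $\fG_{AC}$ and $\textup{glGPD}_{AC}(kH)$.
\end{definition}

Projectives are level, so $\textup{glGPD}(kH) \leq \textup{glGPD}_{AC}(kH)$ and $\fG_{AC} \subseteq \fG$. These are the definitions of \cite[Section~2]{Ke}. The name given to $\fG$ in the introduction reflects the fact that $H \in \fG$ if and only if the trivial module has a finite resolution by Gorenstein projectives \cite[Corollary~1.5, Theorem~1.7]{ETgcd}; this equivalence is not used in our proofs.

\begin{definition}[\cite{Kr}]
For a class of groups $\fX$, put $\textup{H}_0\fX = \fX$. For an ordinal $\alpha$, a group lies in $\textup{H}_{\alpha+1}\fX$ if it acts cellularly on a finite dimensional contractible complex with all cell stabilisers in $\bigcup_{\beta \leq \alpha}\textup{H}_{\beta}\fX$. At limit ordinals we take unions. A group lies in $\LH\fX$ if each of its finite subsets is contained in an $\textup{H}_{\alpha}\fX$-subgroup for some $\alpha$.
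\end{definition}

\begin{notation}
We write $\Omega^d(N)$ for the $d$th syzygy in a chosen projective resolution of $N$, with $\Omega^0(N) = N$. For $H \leq G$, restriction and induction are denoted by $\res_H^G$ and $\ind_H^G$.
\end{notation}

Both functors are exact and preserve projectives, and restriction preserves injectives. For a $kH$-module $N$ and a $kG$-module $M$, dimension shifting and the Eckmann--Shapiro lemma give
\begin{equation}\label{shapiro}
\Ext^{d+1}_{kH}(N,M\res_H^G) \cong \Ext^1_{kG}(\Omega^d(N)\ind_H^G,M).
\end{equation}

\subsection{Groups of finite Gorenstein cohomological dimension}

We require just one fact about $\fG$ groups. It is well known; see for instance \cite[Section~4]{Em}.

\begin{lemma}\label{pdid}
Suppose $\textup{glGPD}(kH) \leq d < \infty$ and let $M$ be a $kH$-module. If either the projective or the injective dimension of $M$ is finite, then both are at most $d$.
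\end{lemma}

\begin{proof}
Let $P_*$ be a complex as in the definition of a Gorenstein projective. The modules $N$ for which $\Hom_{kH}(P_*,N)$ is acyclic form a thick class containing the projectives and the injectives, so $M$ is one of them. Thus $\Ext^i_{kH}(X,M) = 0$ for every Gorenstein projective $X$ and all $i > 0$. Dimension shifting along Gorenstein projective resolutions gives $\Ext^{d+1}_{kH}(-,M) = 0$, so $M$ has injective dimension at most $d$.

This applies in particular to projective modules. Hence $\Omega^{d+1}(M)$ has finite injective dimension, which is then at most $d$ by the first paragraph. Therefore
\[\Ext^1_{kH}(\Omega^d(M),\Omega^{d+1}(M)) \cong \Ext^{d+1}_{kH}(M,\Omega^{d+1}(M)) = 0,\]
and $\Omega^d(M)$ is a summand of a projective.
\end{proof}

\subsection{Constructing the stable category}

From now on we fix a class $\fX \subseteq \fG$, which need not be closed under subgroups. The group $G$ is arbitrary unless we say otherwise.

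\begin{definition}
Let $\cW = \cW_{\fX}$ be the class of $kG$-modules $W$ such that $W\res_H^G$ has finite projective dimension, or equivalently finite injective dimension, for every $\fX$-subgroup $H \leq G$. Let $\cC = {}^{\perp}\cW$.
\end{definition}

\begin{theorem}\label{model}
The pair $(\cC,\cW)$ is a complete hereditary cotorsion pair cogenerated by a set, $\cW$ is thick, and $\cC \cap \cW$ is the class of projectives. It therefore defines a cofibrantly generated model structure as in Theorem~\ref{hovey}, with homotopy category $\underline{\cC}$.
\end{theorem}

\begin{proof}
Let $H$ be an $\fX$-subgroup and put $d_H = \textup{glGPD}(kH)$. By Lemma~\ref{pdid} and Baer's criterion, a $kH$-module $M$ has finite injective dimension if and only if $\Ext^{d_H+1}_{kH}(kH/I,M) = 0$ for all left ideals $I$. By \eqref{shapiro}, $\cW$ is the right orthogonal of the set
\[\{\,\Omega^{d_H}(kH/I)\ind_H^G \mid H \leq G \textup{ an $\fX$-subgroup},\ I \textup{ a left ideal of } kH\,\}.\]
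So $(\cC,\cW)$ is a complete cotorsion pair by Theorem~\ref{ektr}.

It is immediate from the definition that $\cW$ is thick and contains the projectives and the injectives. It is therefore closed under syzygies and cosyzygies, and closure under cosyzygies makes the pair hereditary. Projectives lie in $\cC \cap \cW$. Conversely, if $X \in \cC \cap \cW$, then $\Omega(X) \in \cW$, so $\Ext^1_{kG}(X,\Omega(X)) = 0$ and $X$ is projective.
\end{proof}

\begin{corollary}\label{cisgp}
Every module in $\cC$ is Gorenstein projective, and is projective over $k$.
\end{corollary}

\begin{proof}
Let $X \in \cC$. Splicing a projective and an injective resolution of $X$ in the Frobenius category $\cC$ exhibits $X$ as a kernel in an acyclic complex $P_*$ of projective modules, all of whose kernels lie in $\cC$. Then $\Hom_{kG}(P_*,W)$ is acyclic for all $W \in \cW$, and in particular for projective $W$. Over $k$, the complex $P_*$ shows that $X$ is an $n$th syzygy for every $n$, and $k$ has finite global dimension.
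\end{proof}

\section{Comparison with the Gorenstein projective stable category}

We now show that the inclusion $\cC \subseteq \GP$ is an equality for $\LH\fX$ groups. The next proof is the only one that looks inside the hierarchy. It combines Benson's induction \cite[Section~5]{Be} with the familiar device of summing the kernels of a complex to obtain a periodic module, as in \cite{BM}.

\begin{proposition}\label{projectivity}
Suppose $G$ is an $\LH\fX$ group and $M \in \cW$ is a kernel in an acyclic complex $P_*$ of projective $kG$-modules. Then $M$ is projective.
\end{proposition}

\begin{proof}
Let $N$ be the direct sum of all the kernels in $P_*$. Call a subgroup $H \leq G$ \emph{good} if $N\res_H^G$ is projective. Subgroups of good subgroups are good, and since $M$ is a summand of $N$ it is enough to show that $G$ is good. There is an exact sequence $0 \to N \to \bigoplus_i P_i \to N \to 0$, so over any subgroup $N$ is an $n$th syzygy of itself for every $n$. Consequently,
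\begin{equation}\label{good}
\textup{$H$ is good whenever $N\res_H^G$ has finite projective dimension.}
\end{equation}

As $\cW$ is thick and contains the projectives, all the kernels in $P_*$ lie in $\cW$. Over an $\fX$-subgroup $H$ they have projective dimension at most $\textup{glGPD}(kH)$ by Lemma~\ref{pdid}, and hence so does $N$. Thus $\fX$-subgroups are good.

Next, let $H \leq G$ act cellularly on a finite dimensional contractible complex with good cell stabilisers $H_{\sigma}$. The augmented cellular chain complex $C_* \to k$ is split exact over $k$, so $C_* \otimes N$ is a resolution of $N\res_H^G$ of finite length. Its terms are direct sums of modules $(k_{\sigma} \otimes N\res_{H_{\sigma}}^G)\ind_{H_{\sigma}}^H$, where $k_{\sigma}$ is the rank one orientation module of the cell $\sigma$. These are projective, so $H$ is good by \eqref{good}. By induction on $\alpha$, all $\textup{H}_{\alpha}\fX$-subgroups are good. Hence all finitely generated subgroups of $G$ are good.

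Finally, we show by induction on the infinite cardinal $\kappa$ that any subgroup $H = \langle h_{\beta} \mid \beta < \kappa\rangle$ is good. For $\alpha \leq \kappa$ put
\[G_{\alpha} = \langle h_{\beta} \mid \beta < \alpha\rangle \quad\textup{and}\quad N_{\alpha} = kH \otimes_{kG_{\alpha}} N.\]
Then $N_{\kappa} = N\res_H^G$. For $\alpha < \kappa$ the group $G_{\alpha}$ is generated by fewer than $\kappa$ elements, so it is good and $N_{\alpha}$ is a projective $kH$-module. The kernel $K_{\alpha}$ of the natural surjection $N_0 \to N_{\alpha}$ is spanned by the elements $hg \otimes n - h \otimes gn$ with $h \in H$, $g \in G_{\alpha}$ and $n \in N$. So the $K_{\alpha}$ form an ascending chain with $K_0 = 0$ and $K_{\lambda} = \bigcup_{\alpha<\lambda}K_{\alpha}$ at limit ordinals $\lambda \leq \kappa$. For $\alpha < \kappa$, the quotient $K_{\alpha+1}/K_{\alpha}$ is the kernel of the surjection of projectives $N_{\alpha} \to N_{\alpha+1}$, and so is projective. Each step of the chain therefore splits, and $K_{\kappa} \cong \bigoplus_{\alpha<\kappa}K_{\alpha+1}/K_{\alpha}$ is projective. Thus $N_{\kappa} \cong N_0/K_{\kappa}$ has projective dimension at most one, and $H$ is good by \eqref{good}. In particular, $G$ is good.
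\end{proof}

\begin{theorem}\label{comparison}
Suppose $G$ is an $\LH\fX$ group. Then every kernel in an acyclic complex of projective $kG$-modules lies in $\cC$. In particular, $\cC = \GP$ and $\cW = \GP^{\perp}$.
\end{theorem}

\begin{proof}
Let $M$ be such a kernel. By Theorem~\ref{model} there is an exact sequence
\[0 \to M \to W \to X \to 0\]
with $W \in \cW$ and $X \in \cC$. We check, by the horseshoe argument, that $W$ is also a kernel in an acyclic complex of projectives. Choose exact sequences
\[0 \to M \to P \to M' \to 0 \quad\textup{and}\quad 0 \to X \to Q \to X' \to 0\]
where $P$ and $Q$ are projective, $M'$ is the next kernel of the given complex, and $X' \in \cC$. Since $\Ext^1_{kG}(X,P) = 0$, the map $M \to P$ extends to $W$. Together with $W \to X \to Q$ this gives a map $W \to P \oplus Q$. By the snake lemma it is injective, and its cokernel $W'$ fits into an exact sequence $0 \to M' \to W' \to X' \to 0$. Repeating the step gives a coresolution of $W$ by projectives, which we splice with a projective resolution.

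By Proposition~\ref{projectivity}, $W$ is projective. Hence $\Ext^1_{kG}(M,-) \cong \Ext^2_{kG}(X,-)$, which vanishes on $\cW$, and so $M \in \cC$. In particular $\GP \subseteq \cC$, and the reverse inclusion is Corollary~\ref{cisgp}.
\end{proof}

\section{Monoidal model category}

We return to an arbitrary group $G$. A model structure on the closed symmetric monoidal category $(\Mod(kG),\otimes,k)$ is monoidal \cite[Definition~4.2.6]{Ho1} if it satisfies two axioms.
\begin{enumerate}
\item \textit{Pushout-product axiom.} If $f\colon A \to B$ and $f'\colon A' \to B'$ are cofibrations, then so is
\[f \mathbin{\square} f'\colon (B \otimes A') \sqcup_{A \otimes A'} (A \otimes B') \to B \otimes B',\]
and it is trivial whenever $f$ or $f'$ is.
\item \textit{Unit axiom.} If $U \to k$ is the cofibrant replacement of $k$, then $U \otimes X \to X$ is a weak equivalence for every cofibrant $X$.
\end{enumerate}
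In that case the homotopy category is closed symmetric monoidal, with unit $U$ and with product given on cofibrant objects by $\otimes$ \cite[Theorem~4.3.2]{Ho1}. A tensor-triangulated category is a triangulated category with a symmetric monoidal product that is exact in each variable.

\begin{lemma}\label{tensor}
Let $V$ be a $kG$-module which is projective over $k$. Then $V \otimes -$ preserves the class of projectives, the class $\cW$ and the class $\cC$.
\end{lemma}

\begin{proof}
Over any subgroup of $G$, the functor $V \otimes -$ is left adjoint to $\Hom_k(V,-)$, and both are exact. So the first preserves projectives and finite projective dimension, while the second preserves injectives and finite injective dimension. By the two descriptions of $\cW$, both functors preserve $\cW$. Now let $X \in \cC$ and $W \in \cW$. Applying the adjunction to a projective resolution of $X$ gives
\[\Ext^1_{kG}(V \otimes X,W) \cong \Ext^1_{kG}(X,\Hom_k(V,W)) = 0,\]
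and so $V \otimes X \in \cC$.
\end{proof}

\begin{theorem}\label{monoidal}
The model structure of Theorem~\ref{model} is monoidal, and $\underline{\cC}$ is a tensor-triangulated category.
\end{theorem}

\begin{proof}
Modules in $\cC$ are projective over $k$ by Corollary~\ref{cisgp}, so any of them may serve as $V$ in Lemma~\ref{tensor}.

Let $f$ and $f'$ be cofibrations with cokernels $X$ and $X'$. Both maps split over $k$, so $f \mathbin{\square} f'$ is injective with cokernel $X \otimes X'$. By Lemma~\ref{tensor} this cokernel lies in $\cC$, and it is projective if $X$ or $X'$ is. This is the pushout-product axiom.

The cofibrant replacement $U \to k$ is a surjection with kernel $K \in \cW$. For $X \in \cC$, the map $U \otimes X \to X$ is a surjection with kernel $K \otimes X$, which lies in $\cW$ by Lemma~\ref{tensor}. It is thus a trivial fibration, and the unit axiom holds.

Lastly, for $X \in \cC$ the functor $X \otimes -$ is an exact endofunctor of the Frobenius category $\cC$ which preserves projective-injective objects. It therefore induces an exact endofunctor of the triangulated category $\underline{\cC}$ \cite[Section~I.2]{Ha}.
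\end{proof}

\section{Compact objects}

An object $S$ of a triangulated category with coproducts is compact if $\Hom(S,-)$ preserves coproducts. The category is compactly generated if there is a set of compact objects such that every nonzero object receives a nonzero map from one of them. To find such a set, we replace the modules $kH/I$ in the proof of Theorem~\ref{model} by modules of type $\textup{FP}_{\infty}$. The following substitute for Baer's criterion allows this; compare \cite{GiAC}.

\begin{lemma}\label{aclemma}
Suppose $\textup{glGPD}_{AC}(kH) = d < \infty$. A $kH$-module $M$ has finite injective dimension if and only if $\Ext^{d+1}_{kH}(F,M) = 0$ for every $kH$-module $F$ of type $\textup{FP}_{\infty}$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{pdid}. For sufficiency, note first that if $L$ is level, then $\Ext^i_{kH}(X,L) = 0$ for every Gorenstein AC-projective $X$ and all $i > 0$. By dimension shifting, $L$ has injective dimension at most $d$. Hence
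\begin{equation}\label{level}
\textup{a module with a finite resolution by level modules has finite injective dimension.}
\end{equation}

Assume that $M$ satisfies the vanishing condition, and write $(-)^+ = \Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$. For finitely generated projective $P$ there is a natural isomorphism $M^+ \otimes_{kH} P \cong \Hom_{kH}(P,M)^+$. So for $F$ of type $\textup{FP}_{\infty}$ we have
\[\Tor_1^{kH}(\Omega^d(M^+),F) \cong \Tor_{d+1}^{kH}(M^+,F) \cong \Ext^{d+1}_{kH}(F,M)^+ = 0.\]
Under our identification of right and left modules, this says that $\Omega^d(M^+)$ is level. By \eqref{level}, $M^+$ has finite injective dimension. The isomorphisms $\Tor_n^{kH}(-,M)^+ \cong \Ext^n_{kH}(-,M^+)$ then show that $M$ has finite flat dimension. Flat modules are level, so \eqref{level} applies to $M$.
\end{proof}

\begin{theorem}\label{compact}
Suppose $\fX \subseteq \fG_{AC}$. Then $\underline{\cC}$ is compactly generated by modules of type $\textup{FP}_{\infty}$ induced from $\fX$-subgroups.
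\end{theorem}

\begin{proof}
Let $\cS$ be the set of modules $\Omega^{d}(F)\ind_H^G$, where $H$ runs over the $\fX$-subgroups of $G$, $d = \textup{glGPD}_{AC}(kH)$, and $F$ runs over the isomorphism classes of $kH$-modules of type $\textup{FP}_{\infty}$. We take the syzygies in resolutions by finitely generated projectives, so every module in $\cS$ is of type $\textup{FP}_{\infty}$. Lemma~\ref{aclemma} and \eqref{shapiro} give $\cW = \cS^{\perp}$, and in particular $\cS \subseteq \cC$.

Both $\cC$ and the class of projectives are closed under direct sums, so direct sums are coproducts in $\underline{\cC}$. Let $S \in \cS$ and $X \in \cC$, and choose an exact sequence $0 \to \Omega(X) \to P \to X \to 0$ with $P$ projective. A map to $X$ factors through a projective exactly when it lifts to $P$, and $\Ext^1_{kG}(S,P) = 0$. Hence
\begin{equation}\label{stablehom}
\sHom_{kG}(S,X) = \textup{Coker}\bigl(\Hom_{kG}(S,P) \to \Hom_{kG}(S,X)\bigr) \cong \Ext^1_{kG}(S,\Omega(X)).
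\end{equation}
When $X = \bigoplus_i X_i$ we may take $P \to X$ to be a direct sum of surjections $P_i \to X_i$. As $S$ is finitely generated, $\Hom_{kG}(S,-)$ preserves direct sums, so the middle term of \eqref{stablehom} shows that $S$ is compact.

If $\sHom_{kG}(S,X) = 0$ for all $S \in \cS$, then \eqref{stablehom} gives $\Omega(X) \in \cS^{\perp} = \cW$. By thickness $X \in \cC \cap \cW$, so $X$ is projective, and hence zero in $\underline{\cC}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\fX = \fG$. By Theorem~\ref{comparison} we have $(\cC,\cW) = (\GP,\GP^{\perp})$. Theorems~\ref{model} and~\ref{monoidal} then give the required monoidal model structure, with tensor-triangulated homotopy category $\underline{\cC} = \gp(kG)$. If $G$ is an $\LH\fG_{AC}$ group, then Theorem~\ref{comparison} shows that the choice $\fX = \fG_{AC}$ yields the same cotorsion pair, and so $\gp(kG)$ is compactly generated by Theorem~\ref{compact}.
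\end{proof}

\end{document}
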